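# A short proof of the balanced subdivision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every graph of average degree $d$ contains a balanced subdivision of a complete graph of order $\Omega(\sqrt d)$. One construction works at all densities, and the only theorem we quote is the fractional form of Hall's theorem. The same argument shows that average degree $O(e(H))$ forces a balanced subdivision of any graph $H$ without isolated vertices.

## 1. Introduction

A subdivision of a graph is *balanced* if all edges are replaced by paths of the same length. We give a new proof of the following theorem. It is due to Gil Fernández, Hyde, Liu, Pikhurko and Wu [5] and, independently, to Luan, Tang, Wang and Yang [11].

**Theorem 1.** *There is a constant $C$ such that, for every $k\ge1$, every graph of average degree at least $Ck^2$ contains a balanced subdivision of $K_k$.*

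Complete bipartite graphs show that the order $k^2$ is best possible. With a short additional argument we also obtain the following generalisation, which was asked for in [5] and proved by Kim, Liu, Tang, Wang, Yang and Yang [7].

**Theorem 2.** *There is a constant $C$ such that, for every graph $H$ without isolated vertices, every graph of average degree at least $Ce(H)$ contains a balanced subdivision of $H$.*

### Previous proofs

Without the word "balanced", Theorem 1 is due to Bollobás and Thomason [2] and to Komlós and Szemerédi [8]. Thomassen [12] conjectured that some average degree $d(k)$ forces a balanced subdivision of $K_k$. Liu and Montgomery [10] proved this, and Wang [13] obtained $d(k)=k^{2+o(1)}$.

The proofs in [5, 7, 11] pass to an $n$-vertex expander of degree $d$ and use different constructions at different densities. For example, [5] has three cases:

- For $d=\Omega(n)$, it quotes a theorem of Alon, Krivelevich and Sudakov [1].
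- For $d<\log^{800}n$, it quotes a theorem of Wang [13], which builds on the machinery of [10].
- In between, it constructs large trees called units, and length-adjusting gadgets that carry a unit at each end.

Draganić [3] recently simplified local constructions of this kind using hybrid expanders. These require the average degree to grow with the order of the graph, so they do not give Theorem 1. I know of no earlier proof of Theorem 1 that avoids the sparse machinery of [10].

### What is new

The contribution of this paper is the proof, which uses none of the results above. It needs no units, no reserved trees, no dependent random choice and no separate treatment of high-degree vertices. It has four steps.

1. In a suitably extremal subgraph, Hall's theorem gives each vertex a short random walk that spreads out quickly (Lemma 3).
2. After deleting a small set, which may be much larger than the degree, a large subgraph still has such walks (Lemma 4).
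3. A non-tree edge of a breadth-first search tree then gives two paths whose lengths differ by two, from whose common end we can continue (Lemma 5).
4. Iterating gives a path of prescribed length. Since two independent walks rarely meet, this path can be chosen to do little damage to the walks from the branch vertices (Lemma 6).

Several ideas are borrowed. The extremal choice is a variant of that of Komlós and Szemerédi [8]. Chaining pairs of paths whose lengths differ by two is the adjuster idea of Liu and Montgomery [10]. They also pigeonhole on neighbourhoods in a deleted set, and use the fact that a shortest path meets a small ball in few vertices. Discarding overused branch vertices appears in [7, 9]. Random walks of a different kind were used to find subdivisions in [6].

## 2. Set-up

Logarithms are natural. We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$. For a vertex set $X$, we write $e(X)$ for the number of edges inside $X$, and $N[X]$ for $X$ together with its neighbours. Auxiliary graphs may have any number of loops at a vertex, but are otherwise simple. A loop counts as one edge and does not make a vertex its own neighbour.

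We use the following standard consequence of the max-flow min-cut theorem (see [4]).

**Fractional Hall theorem.** *Let $\mu$ be a probability distribution on the vertices of a graph, with $\mu(X)\le c|N[X]|$ for every vertex set $X$. Then the mass at each vertex $x$ can be distributed over $N[x]$ so that no vertex receives more than $c$ in total.*

Put $q=k^2$ for Theorem 1 and $q=e(H)$ for Theorem 2, so that the given graph has average degree at least $Cq$. Define the decreasing function
$$\psi(x)=\frac1{\log(3+x/q)}<1 .$$
It satisfies
$$\psi(x)-\psi(N)\ge \psi(x)^2/100\qquad\text{if } x\le 0.9N \text{ and } N\ge q, \tag{1}$$
because then $1/\psi(N)-1/\psi(x)\ge\log(4/3.9)>1/50$.

For $0<\alpha\le1$, the *$\alpha$-score* of a nonempty graph $F$ is
$$\frac{e(F)}{|F|}\exp\big(\alpha\psi(|F|)\big).$$
Call $F$ *$\alpha$-critical* if no subgraph of $F$ has a larger $\alpha$-score.

**From now on, $G$ is a bipartite subgraph of the given graph with the largest $1$-score.** In particular, $G$ is $1$-critical. Put
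$$n=|G|,\qquad \rho=e(G)/n,\qquad m=\log(n/q),\qquad L=m^5 .$$
Some bipartite subgraph contains half of all the edges, so $n\ge\rho\ge Cq/11$. Hence $\rho/q$ and $m$ tend to infinity with $C$.

We take $C$ sufficiently large. The notation $o(\cdot)$ refers to $C\to\infty$, uniformly in $q$ and the graph. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

## 3. Spread walks

By a *random walk* we mean any random sequence of vertices $X_0,\dots,X_T$, with $X_0$ and $T$ fixed, in which consecutive vertices are equal or adjacent. Its *trace* is $\{X_1,\dots,X_T\}$. Write $p_t=\max_w\mathbb P(X_t=w)$. The walk is *$\theta$-spread* if
$$T\le L,\qquad p_T\le\frac1{0.8n},\qquad \sum_{t=1}^T t\,p_t\le\theta .$$

**Lemma 3.** *Let $1/m\le\alpha\le1$, and let $F$ be an $\alpha$-critical graph, possibly with loops, with $0.9n\le|F|\le n$ and $e(F)\ge\rho|F|/2$. Then every vertex of $F$ has at least $\alpha\rho/500$ neighbours and starts a $\theta$-spread walk in $F$, where*
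$$\theta=O\left(\frac{\log^4(\rho/q)}{\alpha^3\rho}\right).$$

*Proof.* Put $\rho_F=e(F)/|F|$ and $\varepsilon(x)=\alpha\psi(x)^2/100$. Criticality gives $e(Y)\le\rho_F|Y|$ for every vertex set $Y$. Together with (1), it also gives
$$e(Y)\le\frac{\rho_F|Y|}{1+\varepsilon(|Y|)}\qquad\text{if } |Y|\le0.8n. \tag{2}$$
Applying the first bound to the complement of a set $X$ shows that at least $\rho_F|X|$ edges meet $X$. These edges all lie inside $Y=N[X]$, so
$$|Y|\ge\big(1+\varepsilon(|Y|)\big)|X|\qquad\text{if } Y=N[X]\text{ and }|Y|\le0.8n. \tag{3}$$
A single vertex meets at least $\rho_F$ edges, and by (2) at most $\rho_F/(1+\varepsilon(1))$ of them are loops. Since $\varepsilon(1)\ge\alpha/200$, it has at least $s_1:=\alpha\rho/500$ neighbours.

Define
$$s_{t+1}=\min\big\{0.8n,\ (1+\varepsilon(2s_t))s_t\big\},$$
stopping at the first $T$ with $s_T=0.8n$. We construct a walk with $p_t\le1/s_t$ for $1\le t\le T$.

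Let $X_1$ be a uniformly random neighbour of $X_0$. Suppose that the law $\mu$ of $X_t$ gives each vertex mass at most $1/s_t$. We claim that $\mu(X)\le|N[X]|/s_{t+1}$ for every set $X$. This is trivial if $|N[X]|\ge s_{t+1}$. Otherwise $|N[X]|\le\min\{0.8n,2s_t\}$, and (3) gives
$$\mu(X)\le\frac{|X|}{s_t}\le\frac{|N[X]|}{(1+\varepsilon(2s_t))s_t}\le\frac{|N[X]|}{s_{t+1}} .$$
The fractional Hall theorem now supplies the step from $X_t$ to $X_{t+1}$.

It remains to estimate the growth of $s_t$. Put $\lambda=\log(\rho/q)\le m$. For $j\ge1$, let $\tau_j$ be the number of indices $t$ with $s_t<2^js_1$. For these indices $\varepsilon(2s_t)=\Omega(\alpha/(\lambda+j)^2)$, so
$$\tau_j=O\big(j(\lambda+j)^2/\alpha\big).$$
We have $2^js_1>n$ for some $j=O(m)$, so $T=O(m^4)\le L$. Finally,
$$\sum_{t=1}^T\frac t{s_t}\le\sum_{j\ge1}\frac{\tau_j^2}{2^{j-1}s_1}=O\left(\frac{\lambda^4}{\alpha^3\rho}\right).\qquad\blacksquare$$

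## 4. Deleting a small set

The next lemma is the heart of the proof. We replace the edges to the deleted set by loops and take a critical subgraph again, this time with a small $\alpha$. Small dense pieces could prevent this subgraph from being large. But there are few of them, since many would combine to contradict the criticality of $G$.

**Lemma 4.** *If $W\subseteq V(G)$ and $|W|\le qm^{20}$, then $G-W$ has a nonempty subgraph $F$ of minimum degree at least $2$ in which every vertex starts a $\frac1{20}$-spread walk.*

*Proof.* Put
$$\alpha=\max\{\rho^{-1/4},1/m\}=o(1),\qquad \Delta(x)=\psi(x)-\psi(n).$$
Form $G^*$ from $G-W$ by adding a loop at $v$ for each edge $vw$ of $G$ with $v\notin W$ and $w\in W$. Call $w$ the *anchor* of this loop. Then $e(G^*)=e(G)-e(W)\ge\rho(n-|W|)$.

A *piece* is a subgraph of $G^*$ of some order $r$, with $1\le r\le0.9n$, that has exactly
$$\big\lceil\rho r\exp(-\alpha\Delta(r)-m^{-3})\big\rceil$$
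edges. This number is at most $2\rho r$. Fix a maximal family of edge-disjoint pieces; they may share vertices.

**Claim.** *The orders of the pieces in the family sum to at most $n/m^4$.*

Assume the claim, and delete the edges of these pieces from $G^*$. At least $\rho(n-|W|-2n/m^4)\ge\rho n\exp(-m^{-3})$ edges remain. Let $F$ be a subgraph of the remaining graph with the largest $\alpha$-score. Then $F$ is $\alpha$-critical, and comparing its score with that of the whole remaining graph gives
$$e(F)\ge\rho|F|\exp(-\alpha\Delta(|F|)-m^{-3})\ge\rho|F|/2 .$$
If $|F|\le0.9n$, then $F$ contains a further piece, contrary to maximality. So Lemma 3 applies to $F$. It gives each vertex at least $\rho^{3/4}/500\ge2$ neighbours and a $\theta$-spread walk with $\theta=O(\rho^{-1/4}\log^4\rho)=o(1)$. Deleting the loops of $F$ proves the lemma.

*Proof of the claim.* Consider some pieces of the family, each of order at least $r$, whose orders sum to $s\le0.9n$ and which have $w$ distinct anchors altogether. Their edges correspond to distinct edges of $G$ inside a set of $s+w\le n$ vertices. Since $G$ is $1$-critical,
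$$\rho s\exp(-\alpha\Delta(r)-m^{-3})\le\rho(s+w)\exp(-\Delta(s+w)).$$
As $|\psi'(x)|\le1/x$, we have $\Delta(s)\le\Delta(s+w)+w/s$. Taking logarithms therefore gives
$$\Delta(s)\le\alpha\Delta(r)+2w/s+m^{-3}. \tag{4}$$

First, every piece in the family has order less than $qm^{23}$. Indeed, for a single piece of order $r\ge qm^{23}$, (4) gives $(1-\alpha)\Delta(r)\le3m^{-3}$, whereas (1) gives $\Delta(r)=\Omega(m^{-2})$.

For a piece of order $r$, put $\sigma=\min\{\rho r,\sqrt m\}$. Then $\sigma\to\infty$ with $C$, and
$$\alpha\Delta(r)\le\alpha\psi(r)=o(1/\log\sigma). \tag{5}$$
To see this, note that if $\rho\ge\sigma^{1/4}$, then $\alpha\le\sigma^{-1/16}$. Otherwise $r/q\ge\rho r/\rho^2\ge\sqrt\sigma$, so $\psi(r)\le2/\log\sigma$, and (5) follows from $\alpha=o(1)$.

Now divide the family into classes. The pieces with $\rho r\ge\sqrt m$ form one class. Two other pieces belong to the same class if they have the same order and the same set of anchors. If there are any such other pieces, then $q\le\rho<\sqrt m$, so $|W|\le m^{21}$. Each of them has order at most $\sqrt m$ and at most $2\sqrt m$ anchors. Thus the number of classes is at most
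$$1+\sqrt m\,(m^{21}+1)^{2\sqrt m}=\exp(o(m)).$$

Within a class, $\sigma$ is constant, each piece has order at most $q\sigma^{46}$, and there are at most $q\sigma^{46}$ anchors altogether. For the first class this holds because $q\sigma^{46}=qm^{23}$. For the others, the order is at most $\sigma$ and there are at most $2\sigma$ anchors.

Suppose the orders in some class sum to at least $q\sigma^{47}$. Choose pieces from it with total order $s$, where $q\sigma^{47}\le s\le2q\sigma^{47}\le0.9n$. Then
$$\Delta(s)\ge\frac1{48\log\sigma}-\frac1m=\Omega(1/\log\sigma).$$
But by (5) and $w/s\le1/\sigma$, the right side of (4) is $o(1/\log\sigma)$, a contradiction.

So each class has total order at most $qm^{24}$. The whole family therefore has total order at most $q\exp(o(m))$, which is at most $n/m^4$ because $n=q\exp(m)$. $\blacksquare$

In the graph $F$ of Lemma 4, every vertex is within distance $L$ of at least $0.8n$ vertices, namely the possible ends of its walk. In particular, $|F|\ge0.8n$ and $F$ has diameter at most $2L$.

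## 5. Paths of prescribed length

Say that a vertex $y\in W$ *escapes* $W$ if more than $n/2$ vertices outside $W$ can be reached from $y$ by paths of length at most $L$ that meet $W$ only in $y$. Since $\frac23\cdot0.8>\frac12$, we have the following observation.

**(E)** *Suppose that, on an event of probability at least $2/3$, the trace of a spread walk from $y\in W$ avoids $W$. Then $y$ escapes $W$, along paths contained in the walks of that event.*

**Lemma 5.** *Suppose that $|W|\le qm^{20}$ and $y$ escapes $W$. Then there are a vertex $x\notin W$ and two $y$–$x$ paths $P,Q$, each meeting $W$ only in $y$, such that $e(P)+2=e(Q)\le4L$ and $x$ escapes $W\cup V(P)\cup V(Q)$.*

*Proof.* Take $F\subseteq G-W$ from Lemma 4, and a breadth-first search tree from $y$ in $G-(W\setminus\{y\})$. Since $y$ escapes $W$, some vertex of $F$ has depth at most $L$. Hence all vertices of $F$ have depth at most $3L$.

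As $F$ contains a cycle, it has an edge $xz$ that is not in the tree. Since $G$ is bipartite, we may assume that $z$ is exactly one level deeper than $x$. Let $P$ be the tree path to $x$. The tree path to $z$ avoids $x$, because $x$ is not the parent of $z$. Extend it by the edge $zx$ to obtain $Q$. Then $e(P)+2=e(Q)\le4L$.

Consider the $\frac1{20}$-spread walk from $x$ in $F$. At time $t$, its depth differs from that of $x$ by at most $t$. Since $P\cup Q$ has at most two vertices of each depth, the trace meets $P\cup Q$ with probability at most
$$\sum_{t\ge1}2(2t+1)p_t\le6\sum_{t\ge1}t\,p_t<\frac13 .$$
The trace always avoids $W$, so (E) applies. $\blacksquare$

Now apply Lemma 3 to $G$ itself, with $\alpha=1$. For each vertex $u$, fix a $\theta$-spread walk $(X^u_t)$ from $u$, where
$$\theta=O\big(\log^4(\rho/q)/\rho\big)=o(1/q).$$
Let $S_u$ be its trace, and define a measure on $V(G)$ by
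$$g_u(A)=\sum_{t\ge1}\mathbb P(X^u_t\in A).$$
This measure has total mass at most $L$ and gives each vertex mass at most $\theta$. The probability that $S_u$ meets $A$ is at most $g_u(A)$. Moreover, for all $u$ and $v$, equal or not,
$$\mathbb E\,g_u(S_v)\le\sum_{t,t'\ge1}\sum_w\mathbb P(X^u_t=w)\,\mathbb P(X^v_{t'}=w)\le2\theta. \tag{6}$$
Indeed, the inner sum is at most $\max_w\mathbb P(X^u_t=w)$, so the terms with $t'\le t$ contribute at most $\theta$. By symmetry, so do those with $t\le t'$.

Fix an even integer $\ell$ with $14L^2\le\ell\le28L^2$. The measure of a path means the measure of its vertex set.

**Lemma 6.** *Let $g$ be a convex combination of the measures $g_y$, $y\in V(G)$, and let $U$ be a set of at most $qm^{11}$ vertices. Let $u,v\in U$ be distinct vertices on the same side of $G$, with $g_u(U),g_v(U)\le1/5$. Then there is a $u$–$v$ path $P$ of length exactly $\ell$, with no internal vertex in $U$, such that $g(P)=o(1/q)$.*

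*Proof.* Put $h=g+g_v$, and call a path *light* if its $h$-measure is at most $102\theta$. For any vertex $y$ we have $h(y)\le2\theta$, and by (6) and Markov's inequality, $\mathbb P(h(S_y)>100\theta)\le1/25$. So (E) gives:
$$\text{if $y\in W$ and $g_y(W)\le1/4$, then $y$ escapes $W$ along light paths.} \tag{7}$$
Let $Z$ be the set of vertices $w$ with $h(w)>1/(qm^{11})$. Since $h$ has total mass at most $2L$, we have $|Z|\le2qm^{16}$.

*Leaving $u$.* Take $F\subseteq G-(U\cup Z)$ from Lemma 4. By (7), some light path of length at most $L$ goes from $u$ to $F$ and meets $U$ only in $u$. Stop it at its first vertex $x_0$ in $F$, and call the result $P_0$. Put $A_0=V(P_0)$. Then $x_0$ escapes $U\cup Z\cup A_0$, using paths inside $F$.

*Building a chain.* Suppose that $x_{i-1}$ escapes $U\cup Z\cup A_{i-1}$. Lemma 5 gives a vertex $x_i$ and two $x_{i-1}$–$x_i$ paths $P_i,Q_i$ with $e(P_i)+2=e(Q_i)\le4L$. The vertex $x_i$ escapes $U\cup Z\cup A_i$, where $A_i=A_{i-1}\cup V(P_i)\cup V(Q_i)$. Stop at the first $j$ for which
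$$e(P_0)+e(Q_1)+\dots+e(Q_j)\ge\ell .$$
This sum is at most $\ell+4L$, and $j\ge(\ell-L)/(4L)\ge3L$. Throughout, $|A_i|=O(m^{10})$, so the size condition of Lemma 5 holds. Since $P_0$ is light and $A_j\setminus A_0$ avoids $Z$,
$$h(A_j)\le102\theta+\frac{O(m^{10})}{qm^{11}}=o(1/q).$$

*Reaching $v$.* We now have $g_v(U\cup A_j)\le1/5+o(1)$. By (7), $v$ escapes $U\cup A_j$ along light paths. Also, $x_j$ escapes $U\cup Z\cup A_j$. Each reaches more than $n/2$ vertices, so some vertex is reached from both. The union of the two corresponding paths contains an $x_j$–$v$ path $P^*$ of length at most $2L$ with no internal vertex in $U\cup A_j$. One of the two paths is light and the other avoids $Z$, so $h(P^*)=o(1/q)$.

*Correcting the length.* The path $P_0Q_1\cdots Q_jP^*$ has length between $\ell$ and $\ell+6L$. Its length is even, because $u$ and $v$ are on the same side. Replacing any $Q_i$ by $P_i$ gives a path shorter by two. At most $3L\le j$ such replacements give a path $P$ of length exactly $\ell$, and $g(P)\le h(A_j)+h(P^*)=o(1/q)$. $\blacksquare$

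## 6. Proof of Theorem 1

Recall that $q=k^2$. Choose a set $R$ of $2k$ vertices on one side of $G$, and put
$$g=\frac1{2k}\sum_{u\in R}g_u .$$
Start with $U=R$, and consider the pairs $\{u,v\}\subseteq R$ in turn. If $g_u(U),g_v(U)\le1/5$, join $u$ to $v$ using Lemma 6 and add the vertices of the path to $U$. Otherwise skip the pair.

At most $2q$ paths are added, so $|U|\le2k+2q\ell\le qm^{11}$ throughout, as Lemma 6 requires. At the end,
$$g(U)\le2k\theta+2q\cdot o(1/q)=o(1).$$
Hence at least $k$ vertices $u\in R$ satisfy $g_u(U)\le1/5$ at the end, and therefore at every earlier time. No pair of these vertices was skipped. They are pairwise joined by internally disjoint paths of length $\ell$ whose interiors avoid $R$. This is a balanced subdivision of $K_k$. $\blacksquare$

## 7. Proof of Theorem 2

For a general graph $H$ we cannot discard a damaged branch vertex, so we move it instead.

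Here $q=e(H)$, so $|H|\le2q$. Choose a set $R$ of $4q$ vertices on one side of $G$ and an injection $f:V(H)\to R$. Start with $U=R$, so that $g_u(U)\le4q\theta\le1/10$ for every $u$. Repeat the following round until every edge of $H$ has a path.

1. For each $a\in V(H)$ with $g_{f(a)}(U)>1/5$, move $f(a)$ to an unoccupied vertex $u\in R$ with $g_u(U)\le1/10$. Discard the paths of the edges at $a$, but keep their vertices in $U$.
2. Choose an edge $ab$ without a path. Join $f(a)$ to $f(b)$ using Lemma 6 with
$$g=\frac1{8q}\sum_{u\in R}g_u+\frac1{4q}\sum_{c\in V(H)}\deg_H(c)\,g_{f(c)},$$
and add the vertices of the path to $U$.

Consider the first $2q$ rounds. During these, $|U|\le4q+2q\ell\le qm^{11}$. By the choice of $g$, each new path increases each of the sums
$$\sum_{u\in R}g_u(U)\qquad\text{and}\qquad\sum_{c\in V(H)}\deg_H(c)\,g_{f(c)}(U)$$
by $o(1)$.

The first sum is initially at most $16q^2\theta=o(q)$, so it remains $o(q)$. Thus all but $o(q)$ vertices $u\in R$ have $g_u(U)\le1/10$, and every move in step 1 is possible.

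A vertex $a$ moves only after $g_{f(a)}(U)$ has risen by at least $1/10$ since $a$ was last placed. The paths increase the second sum by $o(q)$ in total, so the sum of $\deg_H(a)$ over all moves is $o(q)$. In particular, fewer than $q$ paths are discarded.

If $2q$ rounds were completed, more than $q$ paths would remain, for distinct edges of $H$. This is impossible. So the process stops earlier, with a subdivision of $H$ in which every path has length $\ell$. $\blacksquare$

**Remark.** We may choose $\ell$ to be a power of two. Taking $H=C_4$ then recovers another theorem of Liu and Montgomery [10]: sufficiently large constant average degree forces a cycle whose length is a power of two.
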